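\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Counting 2-factors in regular multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee proved that a $2r$-regular simple graph on $n$ vertices has $((1+o(1))2r/e)^n$ $2$-factors, and he conjectured that the lower bound persists for multigraphs. We disprove this conjecture, even for multigraphs without loops. We show that the conjectured bound does hold when all edge and loop multiplicities are $o(r)$, and that this condition is best possible. We also prove that every $2r$-regular multigraph has at least $((1-o(1))\sqrt2\,r/e)^n$ $2$-factors, which improves the standard bound $(r/e)^n$. For two large classes of multigraphs with loops, we determine the sharp bound, which is $((1-o(1))r/\sqrt e)^n$. The proofs combine lower bounds on permanents with counts of Eulerian orientations.
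\end{abstract}

\maketitle

\section{Introduction} \label{sec: introduction}

This paper concerns the least number of $2$-factors that a regular multigraph of even degree can have.

Our multigraphs are finite and may contain loops and parallel edges. A loop contributes $2$ to the degree of its vertex. A \emph{$k$-factor} of a multigraph $G$ is a set of edges that forms a spanning $k$-regular subgraph. Thus, a $2$-factor is a union of disjoint cycles, where a loop and a pair of parallel edges both count as cycles. Let $f(G)$ denote the number of $2$-factors of $G$. Throughout, $n$ denotes the number of vertices, and $o(1)$ denotes a quantity that tends to $0$ as $r \to \infty$, uniformly in $G$ and $n$.

Petersen proved that every $2r$-regular multigraph has a $2$-factor \cite{Petersen}. The usual proof also gives a count. Orient $G$ so that $r$ edges enter and $r$ edges leave each vertex. The directed $2$-factors are then the perfect matchings of an $r$-regular bipartite multigraph, so the van der Waerden bound on the permanent \cite{Egorychev, Falikman} yields
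\begin{equation} \label{eq: standard}
f(G) \ge (r/e)^n.
\end{equation}
Lee recently found the true rate of growth for simple graphs: if $G$ is simple and $2r$-regular, then $f(G) = ((1+o(1))2r/e)^n$ \cite[Theorem 1.1]{Lee}. His argument relies on the Br\'egman--Minc inequality, which is unavailable in the presence of parallel edges, and the upper bound fails in that setting. He conjectured that the lower bound survives \cite[Section 5]{Lee}:

\begin{conjecture}[Lee] \label{conj: lee}
Every $2r$-regular multigraph $G$ satisfies $f(G) \ge ((1-o(1))2r/e)^n$.
\end{conjecture}

It is convenient to normalize the problem as follows.

\begin{definition}
Let $\kappa(r)$ denote the infimum of $f(G)^{1/n}/r$ over all $2r$-regular multigraphs $G$, and let $\kappa_0(r)$ denote the infimum over those without loops.
\end{definition}

\noindent
In these terms, \eqref{eq: standard} says that $\kappa(r) \ge 1/e \approx 0.368$, and Conjecture \ref{conj: lee} predicts the limiting value $2/e \approx 0.736$. Our first result is that the conjecture fails, whether or not loops are permitted.

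\begin{theorem} \label{t: false}
We have
\[
\kappa_0(r) \le \frac{1}{\sqrt2} + o(1) \quad \text{and} \quad \kappa(r) \le \frac{1}{\sqrt e} + o(1).
\]
Since $1/\sqrt2 \approx 0.707$ and $1/\sqrt e \approx 0.607$, Conjecture \ref{conj: lee} is false.
\end{theorem}

The examples are elementary, and most of our effort goes into finding out how much of the conjecture remains true. First, we improve \eqref{eq: standard} by an exponential factor for all multigraphs.

\begin{theorem} \label{t: general}
Every $2r$-regular multigraph $G$ satisfies
\[
f(G) \ge \left( (1-o(1)) \frac{\sqrt2\, r}{e} \right)^n.
\]
That is, $\kappa(r) \ge \sqrt2/e - o(1)$, where $\sqrt2/e \approx 0.520$.
\end{theorem}

Next, we determine which bounds on the multiplicities rescue the conjecture. Let $\mu(G)$ denote the largest number of edges joining two distinct vertices of $G$, and let $\lambda(G)$ denote the largest number of loops at a vertex.

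\begin{theorem} \label{t: threshold}
Let $m(r)$ be a sequence of positive integers. The bound of Conjecture \ref{conj: lee} holds for all $2r$-regular multigraphs $G$ with $\mu(G) \le m(r)$ and $\lambda(G) \le m(r)$ if and only if $m(r) = o(r)$.
\end{theorem}

\noindent
The case $m(r) = 1$ contains Lee's lower bound for simple graphs.

Finally, we show that the constant $1/\sqrt e$ in Theorem \ref{t: false} is the correct one in two quite different regimes. In the first, the loops are unrestricted. In the second, the parallel edges are.

\begin{theorem} \label{t: sharp}
Let $m(r) = o(r)$ be a sequence of positive integers. The infimum of $f(G)^{1/n}/r$ equals $1/\sqrt e + o(1)$ on each of the following classes of $2r$-regular multigraphs:
\begin{enumerate}
\item those with $\mu(G) \le m(r)$;
\item those with at least $r/2$ loops at every vertex.
\end{enumerate}
\end{theorem}

We have not determined the limiting value of $\kappa(r)$ itself. Theorems \ref{t: false} and \ref{t: general} confine it to the interval $[\sqrt2/e, 1/\sqrt e]$, and Theorem \ref{t: sharp} suggests that it is the right endpoint.

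The bound \eqref{eq: standard} loses a factor of about $2^n$ because it uses a single orientation. To recover this factor by summing over all Eulerian orientations, one must know that deleting a factor of small degree does not greatly increase the probability that a random orientation is Eulerian. We do not prove such an estimate for $G$ itself. Instead, Proposition \ref{p: steady} shows that it always holds for some spanning subgraph of nearly full degree, and this suffices for a lower bound.

Section \ref{sec: preliminaries} collects the known inequalities that we need. The counterexamples appear in Section \ref{sec: examples}. We prove Proposition \ref{p: steady} in Section \ref{sec: steady}, Theorem \ref{t: general} in Section \ref{sec: general}, and Theorems \ref{t: threshold} and \ref{t: sharp} in Section \ref{sec: sharp}. Section \ref{sec: questions} lists some problems that remain.

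\section{Preliminaries} \label{sec: preliminaries}

Every edge, including a loop, consists of two half-edges and has two orientations. An orientation of $G$ is \emph{Eulerian} if the in-degree of each vertex equals its out-degree. Write $\eps(G)$ for the number of Eulerian orientations, and set
\[
\pi(G) = \eps(G) / 2^{\abs{E(G)}}.
\]
If $F$ is a $2$-factor with $c(F)$ cycles, then $\eps(F) = 2^{c(F)}$. The following estimate is due to Schrijver \cite{SchrijverEulerian}. We include a proof to confirm that it allows loops.

\begin{lemma} \label{l: eulerian}
If $G$ is $2r$-regular and $r \ge 1$, then $\pi(G) \ge (2\sqrt r)^{-n}$.
\end{lemma}

\begin{proof}
There are $((2r-1)!!)^n$ ways to pair off the half-edges at every vertex. Each choice decomposes $G$ into closed trails. Orienting these trails produces an Eulerian orientation in which every pair consists of one incoming and one outgoing half-edge. A given Eulerian orientation is compatible in this way with $(r!)^n$ choices. Since $\abs{E(G)} = rn$, we obtain
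\[
\pi(G) \ge \left( \frac{(2r-1)!!}{2^r\, r!} \right)^n = \left( 4^{-r} \binom{2r}{r} \right)^n \ge (2\sqrt r)^{-n}. \qedhere
\]
\end{proof}

Let $O$ be an Eulerian orientation of $G$. A $2k$-factor $H$ of $G$ is \emph{directed in $O$} if $O$ restricts to an Eulerian orientation of $H$. Let $B(O)$ denote the bipartite multigraph with two vertices $v^+, v^-$ for each vertex $v$ of $G$ and one edge $u^+v^-$ for each arc of $O$ from $u$ to $v$. The $2k$-factors directed in $O$ correspond to the $k$-factors of $B(O)$.

We count these by means of two known inequalities. The first is Gurvits's form \cite{GurvitsBethe} of a theorem of Schrijver \cite{SchrijverMatchings}. The second is a special case of a theorem of Gurvits on stable polynomials \cite{GurvitsBoolean}; see also the exposition in \cite{CsikvariSchweitzer}. In both, $0^0 = 1$.

\begin{theorem} \label{t: bethe}
Let $M$ be a non-negative square matrix, and let $P$ be a doubly stochastic matrix of the same size. Then
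\[
\per(M) \ge \prod_{(i,j)\,:\, P_{ij} > 0} \left( \frac{M_{ij}}{P_{ij}} \right)^{P_{ij}} (1-P_{ij})^{1-P_{ij}}. \qed
\]
\end{theorem}

\begin{theorem} \label{t: capacity}
Let $R(z_1, \dots, z_N)$ be a product of linear forms with non-negative coefficients, of degree $d_i \ge 1$ in $z_i$. Let $0 \le k_i \le d_i$ be integers whose sum is the degree of $R$. Then the coefficient of $\prod z_i^{k_i}$ in $R$ is at least
\[
\prod_{i=1}^N \binom{d_i}{k_i} \left( \frac{k_i}{d_i} \right)^{k_i} \left( 1 - \frac{k_i}{d_i} \right)^{d_i - k_i} \cdot \inf_{z_1, \dots, z_N > 0} \frac{R(z)}{\prod z_i^{k_i}}. \qed
\]
\end{theorem}

We will repeatedly use the elementary inequality
\begin{equation} \label{eq: elementary}
(1-p)^{1-p} \ge e^{-p}, \qquad 0 \le p \le 1.
\end{equation}

\begin{lemma} \label{l: directed}
Let $O$ be an Eulerian orientation of a $2s$-regular multigraph $G$, where $s \ge 3$.
\begin{enumerate}
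\item If $c_1(F)$ denotes the number of loops in $F$, then
\[
\sum_F 2^{-c_1(F)} \ge \left( \frac{s}{e} \cdot \max \left\{ \frac{\sqrt e}{2},\ 2^{-\lambda(G)/s} \right\} \right)^n,
\]
where $F$ runs over the $2$-factors directed in $O$.
\item At least $((s-1)/e)^{2n}$ $4$-factors are directed in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_{uv}$ denote the number of arcs of $O$ from $u$ to $v$. The matrix $P = A/s$ is doubly stochastic, and the sum in (1) is the permanent of the matrix $M$ obtained by halving the diagonal of $A$. Apply Theorem \ref{t: bethe}, and use \eqref{eq: elementary} on the off-diagonal entries. If $\ell = P_{vv}$, then the row indexed by $v$ contributes at least
\[
s \cdot 2^{-\ell} (1-\ell)^{1-\ell} e^{-(1-\ell)} = \frac{s}{e} \, \varphi(\ell), \quad \text{where} \quad \varphi(\ell) = 2^{-\ell} (1-\ell)^{1-\ell} e^{\ell}.
\]
By \eqref{eq: elementary}, $\varphi(\ell) \ge 2^{-\ell} \ge 2^{-\lambda(G)/s}$. On the other hand, with $t = 1-\ell$, we have
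\[
\log \varphi(\ell) = 1 - \log 2 + t \log(2t) - t.
\]
This is least at $t = 1/2$, so $\varphi(\ell) \ge \sqrt e/2$. This proves (1).

For (2), let $R = \prod (x_u + y_v)$, with one factor for each arc of $O$ from $u$ to $v$. This polynomial has degree $s$ in each variable, and the number we seek is its coefficient of $\prod_v x_v^2 y_v^{s-2}$. Set $p = 2/s$. The weighted inequality of arithmetic and geometric means gives $x + y \ge (x/p)^p (y/(1-p))^{1-p}$. Hence the infimum in Theorem \ref{t: capacity} is at least $(p^2 (1-p)^{s-2})^{-n}$. Each of the $2n$ variables contributes the factor $\binom s2 p^2 (1-p)^{s-2}$, so the coefficient is at least
\[
\left( \binom s2^2 p^2 (1-p)^{s-2} \right)^n = \left( (s-1)^2 (1-p)^{s(1-p)} \right)^n.
\]
Now apply \eqref{eq: elementary}.
\end{proof}

\section{Multigraphs with few 2-factors} \label{sec: examples}

In this section we build the two families of examples that prove Theorem \ref{t: false}. In the first family, edge cuts force nearly every cycle of a $2$-factor to have length two.

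\begin{construction} \label{const: path}
Fix $r \ge 2$ and $k \ge 3$. Set $p = 2\lfloor r/2 \rfloor$ and $q = 2 \lceil r/2 \rceil$, so that $p + q = 2r$ and $p \le q \le r+1$. Take vertices $v_1, \dots, v_k$. Join $v_i$ to $v_{i+1}$ by a set $E_i$ of parallel edges, of size $p$ if $i$ is odd and of size $q$ if $i$ is even. Each of $v_1$ and $v_k$ now has degree $2r - 2a$ for some $a \in \{p/2, q/2\}$. At each of these two vertices, add two new vertices, joined to it by $a$ edges apiece and to one another by $2r-a$ edges. The result is a connected, loopless, $2r$-regular multigraph $T(r,k)$ on $k+4$ vertices.
\end{construction}

\begin{lemma} \label{l: path}
We have $f(T(r,k)) \le 2^{6r+1} \binom{r+1}{2}^{k/2}$.
\end{lemma}

\begin{proof}
Each $E_i$ is an edge cut, so a $2$-factor $F$ contains either no edge or two edges of $E_i$. For $1 < i < k$, the vertex $v_i$ has degree two in $F$, so $F$ meets exactly one of $E_{i-1}$ and $E_i$. Therefore, $F$ meets precisely the $E_i$ with $i$ odd, or precisely those with $i$ even. In either case it meets at most $k/2$ of these sets, each in one of at most $\binom{r+1}{2}$ ways. At most $6r$ edges lie outside the sets $E_i$, and they account for a further factor of at most $2^{6r}$.
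\end{proof}

\begin{construction} \label{const: loops}
For $0 \le L < r$, let $K(r,L)$ denote the complete graph on $2(r-L)+1$ vertices with $L$ loops added at each vertex. It is $2r$-regular, and $\mu(K(r,L)) = 1$.
\end{construction}

\begin{lemma} \label{l: loops}
Suppose that $L/r \to \ell \in (0, 1/2]$ as $r \to \infty$. Then
\[
f(K(r,L))^{1/n} \le (1+o(1)) \frac{2r}{e}\, \psi(\ell), \quad \text{where} \quad \psi(\ell) = (1-\ell) \exp \left( \frac{\ell}{2-2\ell} \right).
\]
Moreover, $\psi(\ell) < 1$, and $\psi(1/2) = \sqrt e/2$.
\end{lemma}

\begin{proof}
A $2$-factor consists of $j$ loops, for some $j$, together with a $2$-factor of the complete graph on the other $n-j$ vertices. The latter is determined by a permutation of those vertices. Thus,
\[
f(K(r,L)) \le \sum_{j=0}^n \binom nj L^j (n-j)! \le n!\, e^L.
\]
Since $n \sim 2r(1-\ell)$ and $(n!)^{1/n} \sim n/e$, the stated bound follows. Lastly, $\log(1-\ell) < -\ell$ and $\ell/(2-2\ell) \le \ell$, so $\psi(\ell) < 1$.
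\end{proof}

\begin{proof}[Proof of Theorem \ref{t: false}]
Letting $k \to \infty$ in Lemma \ref{l: path} gives $\kappa_0(r) \le \sqrt{(r+1)/2r}$. Taking $L = \lceil r/2 \rceil$ in Lemma \ref{l: loops} gives $\kappa(r) \le 1/\sqrt e + o(1)$.
\end{proof}

\section{Steady subgraphs} \label{sec: steady}

We now develop the device that allows us to sum over Eulerian orientations. For a set of edges $H$, let $G - H$ denote the spanning subgraph obtained by deleting $H$.

\begin{definition}
A regular multigraph $G$ of even degree is \emph{$\eta$-steady} if
\[
\pi(G - H) \le e^{\eta n} \pi(G)
\]
whenever $H$ is a $2$-factor or a $4$-factor of $G$.
\end{definition}

\begin{proposition} \label{p: steady}
Let $G$ be a $2r$-regular multigraph with $r \ge 16$, and set $\eta = \log(2\sqrt r)/\sqrt r$. Then $G$ has an $\eta$-steady, spanning, $2s$-regular subgraph for some $s \ge r - 2\sqrt r$.
\end{proposition}

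\begin{proof}
Set $G_0 = G$ and $t = \lceil \sqrt r \,\rceil$. If $G_i$ is not $\eta$-steady, then delete a $2$-factor or a $4$-factor from it to obtain $G_{i+1}$ with $\pi(G_{i+1}) > e^{\eta n} \pi(G_i)$. If none of $G_0, \dots, G_{t-1}$ were $\eta$-steady, then Lemma \ref{l: eulerian} would give
\[
\pi(G_t) > e^{t \eta n} \pi(G) \ge (2\sqrt r)^n \pi(G) \ge 1.
\]
This is impossible, since $\pi(G_t)$ is a probability. Hence some $G_i$ with $i \le t - 1 < \sqrt r$ is $\eta$-steady, and its degree is at least $2r - 4i$.
\end{proof}

In a steady multigraph, a lower bound that is valid in every orientation gains the expected power of two.

\begin{lemma} \label{l: transfer}
Let $G$ be $\eta$-steady, let $k \in \{1,2\}$, and let $w$ be a non-negative function on the $2k$-factors of $G$. Suppose that for every Eulerian orientation $O$, the $2k$-factors directed in $O$ have total weight at least $W$. Then
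\[
\sum_H w(H)\, \eps(H) \ge 2^{kn} e^{-\eta n}\, W,
\]
where $H$ runs over all $2k$-factors of $G$.
\end{lemma}

\begin{proof}
An Eulerian orientation of $G$ in which $H$ is directed amounts to an Eulerian orientation of $H$ together with one of $G-H$. Summing the hypothesis over $O$, we obtain
\[
W \eps(G) \le \sum_H w(H)\, \eps(H)\, \eps(G-H).
\]
Since $H$ has $kn$ edges, steadiness gives $\eps(G-H) \le 2^{-kn} e^{\eta n} \eps(G)$. Now divide by $\eps(G) > 0$.
\end{proof}

\section{The general lower bound} \label{sec: general}

With $k=1$, Lemma \ref{l: transfer} counts a $2$-factor $F$ with the extra weight $2^{c(F)}$, which can be as large as $2^n$. To prove Theorem \ref{t: general}, we count $2$-factors in pairs instead. Two $2$-factors can have many cycles in total only if their union splits in many ways, and the next lemma exploits this fact.

\begin{lemma} \label{l: four}
Every $4$-regular multigraph $H$ satisfies $f(H) \ge 2^{-n} \eps(H)$.
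\end{lemma}

\begin{proof}
Fix an Eulerian orientation $O$ of $H$. The bipartite multigraph $B(O)$ is a disjoint union of even cycles, say $a(O)$ of them. It has $2^{a(O)}$ perfect matchings, so this many $2$-factors are directed in $O$.

Let $F$ be one of them. Its complement $F'$ is a $2$-factor that is also directed in $O$. Following the arcs of $F$ and of $F'$ defines permutations $\sigma$ and $\tau$ of the vertex set, with $c(F)$ and $c(F')$ cycles, respectively. The cycles of $B(O)$ alternate between edges of $F$ and edges of $F'$, so they correspond to the cycles of $\tau^{-1}\sigma$. A permutation of $n$ letters with $c$ cycles is a product of $n-c$ transpositions, and of no fewer. Consequently, $n - a(O) \le (n - c(F)) + (n - c(F'))$, or
\[
c(F) + c(F') \le n + a(O).
\]

Every $2$-factor $F$ of $H$ is directed in exactly $2^{c(F)+c(F')}$ Eulerian orientations. It follows that
\[
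f(H) = \sum_O \ \sum_{F \text{ directed in } O} 2^{-c(F)-c(F')} \ge \sum_O 2^{a(O)} \cdot 2^{-n-a(O)} = 2^{-n} \eps(H). \qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{l: four} is sharp for every $n \ge 2$. Double each edge of a path on $n$ vertices, and add a loop at each end. The result has $2$ $2$-factors and $2^{n+1}$ Eulerian orientations.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t: general}]
Assume that $r \ge 16$, and let $G'$ be the $\eta$-steady, $2s$-regular subgraph supplied by Proposition \ref{p: steady}. Apply Lemma \ref{l: transfer} to $G'$ with $k=2$ and $w = 1$. By Lemma \ref{l: directed}(2),
\[
\sum_H \eps(H) \ge 4^n e^{-\eta n} \left( \frac{s-1}{e} \right)^{2n},
\]
where $H$ runs over the $4$-factors of $G'$. A $4$-factor $H$ and a $2$-factor $F$ of $H$ can be recovered from the ordered pair $(F, H-F)$ of $2$-factors of $G$. Hence Lemma \ref{l: four} gives
\[
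f(G)^2 \ge \sum_H f(H) \ge 2^{-n} \sum_H \eps(H) \ge \left( e^{-\eta/2} \cdot \frac{\sqrt2\,(s-1)}{e} \right)^{2n}.
\]
Since $\eta = o(1)$ and $s \ge r - 2\sqrt r$, the proof is complete.
\end{proof}

\section{Sharp lower bounds} \label{sec: sharp}

This section contains the proofs of Theorems \ref{t: threshold} and \ref{t: sharp}.

\subsection{Small multiplicities}

When $\mu(G)$ is small, the $2$-factors with many cycles other than loops are negligible. Let $c_2(F) = c(F) - c_1(F)$ denote the number of cycles of $F$ of length at least two.

\begin{lemma} \label{l: many cycles}
Let $G$ be $2s$-regular with $\mu(G) \le m \le 2s$, and let $\delta > 0$. The number of $2$-factors $F$ with $c_2(F) \ge \delta n$ is at most $(4s)^n (m/2s)^{\delta n}$.
\end{lemma}

\begin{proof}
Order the vertices. List the $n$ edges of $F$ by starting at the least vertex and traveling around its cycle, then starting at the least vertex not yet visited, and so on. Let $I \subset \{1, \dots, n\}$ be the set of steps that complete a cycle of length at least two. There are at most $2^n$ possibilities for $I$.

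Fix $I$ with $\abs I \ge \delta n$. At each step, the edges listed so far determine both the current vertex and the first vertex of the current cycle. There are at most $2s$ choices for the next edge. At a step in $I$, the next edge must join these two vertices, which are distinct, so there are at most $m$ choices. Thus, at most $(2s)^n (m/2s)^{\delta n}$ lists correspond to $I$.
\end{proof}

\begin{proposition} \label{p: small}
Let $m(r) = o(r)$ be a sequence of positive integers. Every $2r$-regular multigraph $G$ with $\mu(G) \le m(r)$ satisfies
\[
f(G) \ge \left( (1-o(1)) \frac{2r}{e} \cdot \max \left\{ \frac{\sqrt e}{2},\ 2^{-\lambda(G)/r} \right\} \right)^n.
\]
\end{proposition}

\begin{proof}
Assume that $r$ is large, write $m = m(r)$, and let $G'$, $s$, and $\eta$ be as in Proposition \ref{p: steady}. Apply Lemma \ref{l: transfer} to $G'$ with $k=1$ and $w(F) = 2^{-c_1(F)}$. Since $w(F) \eps(F) = 2^{c_2(F)}$ and $\lambda(G') \le \lambda(G)$, Lemma \ref{l: directed}(1) gives
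\begin{equation} \label{eq: weighted}
\sum_F 2^{c_2(F)} \ge X^n, \quad \text{where} \quad X = e^{-\eta} \cdot \frac{2s}{e} \cdot \max \left\{ \frac{\sqrt e}{2},\ 2^{-\lambda(G)/s} \right\}.
\end{equation}
Here $F$ runs over the $2$-factors of $G'$. For large $r$, we have $X \ge s/2$.

Set $\delta = \log 32 / \log(2s/m)$, and note that $\delta = o(1)$. By Lemma \ref{l: many cycles}, at most $(s/8)^n$ $2$-factors of $G'$ have $c_2(F) \ge \delta n$. Their contribution to \eqref{eq: weighted} is at most $(s/4)^n \le X^n/2$. Every other $2$-factor contributes at most $2^{\delta n}$, so
\[
f(G) \ge f(G') \ge \tfrac12 (2^{-\delta} X)^n.
\]
Since $r - 2\sqrt r \le s \le r$ and $\lambda(G) \le r$, we conclude that $f(G) \ge \frac12 Y^n$, where
\[
Y = (1-o(1)) \frac{2r}{e} \cdot \max \left\{ \frac{\sqrt e}{2},\ 2^{-\lambda(G)/r} \right\}
\]
may be taken to depend only on $r$, $m(r)$, and $\lambda(G)$. Finally, apply this inequality to the disjoint union of $N$ copies of $G$. It gives $f(G)^N \ge \frac12 Y^{nN}$ for every $N$, so $f(G) \ge Y^n$.
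\end{proof}

\begin{proof}[Proof of Theorem \ref{t: threshold}]
If $m(r) = o(r)$ and $\lambda(G) \le m(r)$, then $2^{-\lambda(G)/r} = 1 - o(1)$, and Proposition \ref{p: small} gives the required bound. Conversely, if $m(r)$ is not $o(r)$, then there exists $\ell \in (0,1/2]$ such that $m(r) \ge \ell r$ for infinitely many $r$. For these $r$, the multigraphs $K(r, \lfloor \ell r \rfloor)$ obey both restrictions on the multiplicities. By Lemma \ref{l: loops}, they violate the bound of Conjecture \ref{conj: lee}.
\end{proof}

\subsection{Many loops}

The remaining case calls for a different method: we rewrite $f(G)$ as a sum of non-negative terms by an orthogonal change of basis on each edge. This is an instance of the gauge transformations of Chertkov and Chernyak \cite{ChertkovChernyak}, which Borb\'enyi and Csikv\'ari applied to degree-constrained subgraphs and orientations \cite{BorbenyiCsikvari}. The terms have mixed signs in general, and the role of the loops is to correct these signs.

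\begin{proposition} \label{p: lazy}
Let $r \ge 6$, and set
\[
L = \lceil r/2 \rceil, \qquad D = 2r - 2L, \qquad \tau = \left( (D-1-L) \Big/ \binom{D-1}{2} \right)^{1/2}.
\]
If $G$ is $2r$-regular and has at least $r/2$ loops at every vertex, then
\[
f(G)^{1/n} \ge (1+\tau^2)^{-D/2} \left( L + \binom D2 \tau^2 \right) = (1+o(1)) \frac{r}{\sqrt e}.
\]
\end{proposition}

\begin{proof}
Note that $\tau > 0$, since $r \ge 6$. Delete $L$ loops at each vertex to obtain a $D$-regular multigraph $G_0$. Then
\[
f(G) = \sum_{S \subset E(G_0)} \prod_v w(d_S(v)),
\]
where $d_S(v)$ is the degree of $v$ in $S$, $w(0) = L$, $w(2) = 1$, and $w$ vanishes otherwise. We regard this as a sum over all labelings of the half-edges of $G_0$ by $0$ and $1$, in which an edge whose halves have labels $i$ and $i'$ carries the factor $\delta_{ii'}$.

Consider the orthonormal basis
\[
u_0 = (1+\tau^2)^{-1/2} (1, \tau), \qquad u_1 = (1+\tau^2)^{-1/2} (\tau, -1)
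\]
of $\mathbb{R}^{\{0,1\}}$. Substitute $\delta_{ii'} = u_0(i) u_0(i') + u_1(i) u_1(i')$ on every edge and expand. Let $A$ denote the set of edges on which we select the second term. For fixed $A$, the sum over labelings factors over the vertices, and we obtain
\begin{equation} \label{eq: gauge}
f(G) = \sum_{A \subset E(G_0)} \prod_v x_{d_A(v)}.
\end{equation}
Here $(1+\tau^2)^{D/2} x_j$ equals $L$ times the constant term of $(1+\tau y)^{D-j} (\tau - y)^j$, plus its coefficient of $y^2$. That is, $x_j = (1+\tau^2)^{-D/2} \tau^j Q(j)$, where
\[
Q(j) = L + \binom{D-j}{2} \tau^2 - j(D-j) + \binom j2 \tau^{-2}.
\]

We claim that $Q(j) \ge 0$ for every integer $j \ge 0$. Clearly $Q(0) > 0$, and our choice of $\tau$ makes $Q(1) = 0$. Using the latter equation to eliminate $L$, we find that
\[
Q(2) = \tau^{-2} - (D-3) - (D-2)\tau^2 = \tau^{-2} (1+\tau^2) \left( 1 - (D-2)\tau^2 \right).
\]
Since $L \ge (D-1)/2$, we have $(D-2)\tau^2 \le 1$, so $Q(2) \ge 0$. As $Q$ is a convex quadratic function of $j$, it follows that $Q(j) \ge 0$ for all $j \ge 2$, which proves the claim.

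Thus, every term in \eqref{eq: gauge} is non-negative, and the term $A = \emptyset$ gives $f(G) \ge x_0^n$. This is the stated inequality. Its asymptotic form follows from $D \sim r$, $L \sim r/2$, and $\tau^2 \sim 1/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: sharp}]
Proposition \ref{p: small} gives the lower bound for the first class, and Proposition \ref{p: lazy} gives it for the second. The multigraph $K(r, \lceil r/2 \rceil)$ belongs to both classes, so Lemma \ref{l: loops} gives the matching upper bound.
\end{proof}

\section{Questions for future research} \label{sec: questions}

The main problem left open is to close the gap between Theorems \ref{t: false} and \ref{t: general}.

\begin{question} \label{q: constant}
\textup{Does $\kappa(r)$ tend to $1/\sqrt e$? By Theorem \ref{t: sharp}, any family of examples with a smaller constant must contain both edges of multiplicity proportional to $r$ and vertices with fewer than $r/2$ loops.}
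\end{question}

\begin{question} \label{q: loopless}
\textup{Does $\kappa_0(r)$ tend to $1/\sqrt2$? The multigraphs of Construction \ref{const: path} have many cut vertices. Does Conjecture \ref{conj: lee} hold for loopless multigraphs that are $2$-connected?}
\end{question}

\begin{question} \label{q: alpha}
\textup{For an $n \times n$ doubly stochastic matrix $A$ and $0 < \alpha \le 1$, is it true that
\[
\sum_{\sigma} \alpha^{\cyc(\sigma)} \prod_{i=1}^n A_{i\sigma(i)} \ge (\alpha e^{-\alpha})^n,
\]
where $\cyc(\sigma)$ is the number of cycles of the permutation $\sigma$? For $\alpha = 1$, this follows from the van der Waerden bound. For $\alpha = 1/2$ and symmetric $A$, it is the limiting form of Question \ref{q: constant} in which $n$ is fixed and the multiplicities grow in proportion to $r$.}
\end{question}

\end{document}
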